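\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\as}{\text{ as }}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the Weyl-Titchmarsh formula]
{A short proof of the Weyl-Titchmarsh type formula for periodic
Schr\"odinger operator with Wigner-von Neumann potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An elementary proof is given of the Kurasov-Simonov formula for
the spectral density of a half-line periodic Schr\"odinger
operator with a Wigner-von Neumann perturbation. Asymptotics of
solutions is needed at a single real value of the spectral
parameter. The passage to the Weyl function is made by one
integration by parts in a Riccati equation in the unit disc.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a real function of period $a$ with $q\in L_1(0;a)$, and
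let
\begin{equation*}
    V(x):=\frac{c\sin(2\omega x+\delta)}{(x+1)^{\gamma}}+q_1(x),
\end{equation*}
where $c,\omega,\delta\in\mathbb R$,
$\gamma\in\left(\frac12;1\right]$ and $q_1\in L_1(\mathbb R_+)$ is
real. For $\alpha\in[0;\pi)$ consider the operator
\begin{equation*}
    \mathcal L_{\alpha}:=-\frac{d^2}{dx^2}+q(x)+V(x)
\end{equation*}
in $L_2(\mathbb R_+)$ with the boundary condition
$y(0)\cos\alpha-y'(0)\sin\alpha=0$. Denote by $\rho'_{\alpha}$ its
spectral density and by $\varphi_{\alpha}(x,\lambda)$ the solution
of the spectral equation
\begin{equation}\label{eq spectral}
    -y''+(q+V)y=\lambda y
\end{equation}
with $y(0)=\sin\alpha$, $y'(0)=\cos\alpha$. The unperturbed
operator $-\frac{d^2}{dx^2}+q$ on the whole line is denoted by
$\mathcal L_{per}$, its Bloch solutions by $\psi_{\pm}(x,\lambda)$,
and the Wronskian by $W(f,g):=f'g-fg'$. Our purpose is a short
proof of the following theorem of Kurasov and Simonov
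\cite[Theorem 1]{KS}.

\begin{thm}\label{thm main}
If $\frac{2a\omega}{\pi}\notin\mathbb Z$, then for almost every
$\lambda\in\sigma(\mathcal L_{per})$ there is a number
$A_{\alpha}(\lambda)$ for which
\begin{equation}\label{eq main asymptotics}
    \varphi_{\alpha}(x,\lambda)=A_{\alpha}(\lambda)\psi_-(x,\lambda)
    +\overline{A_{\alpha}(\lambda)}\psi_+(x,\lambda)+o(1)
    \as x\to\infty
\end{equation}
and
\begin{equation}\label{eq main formula}
    \rho'_{\alpha}(\lambda)=
    \frac1{2\pi|W(\psi_+(\lambda),\psi_-(\lambda))|\,|A_{\alpha}(\lambda)|^2}.
\end{equation}
\end{thm}

The proof covers every $\lambda$ except the ends of the bands and
the critical points found in \cite{KN}, and it uses only the
weaker condition $\frac{a\omega}{\pi}\notin\mathbb Z$. Formula
\eqref{eq main formula} is the starting point of the analysis of
zeros of the density at the critical points in \cite{NS,S}.

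Potentials of this type go back to \cite{vNW}; for $q=0$ see
\cite{Matveev,Behncke}. The proof in \cite{KS} finds the
asymptotics of solutions for non-real $\lambda$, with estimates
uniform up to the real axis, by a Harris-Lutz transformation and a
Levinson-type theorem. That asymptotics is neither needed nor
reproved here.

Both steps of our proof have predecessors. We obtain
\eqref{eq main asymptotics} from the generalized Pr\"ufer variable
of Kiselev, Remling and Simon \cite{KRS} by integrating by parts.
This argument is known: it is the first step of the iteration of
Lukic and Ong \cite{LO}. The fact that a suitable complex solution
at a real point determines the boundary value of the Weyl function
is due to Al-Naggar and Pearson \cite{AP}. Our condition
\eqref{eq condition} is essentially their Condition A, as quoted
in \cite{FPP}. Eichinger, Luki\'c and Simanek \cite{ELS} prove a
more general criterion by means of canonical systems. So Theorem
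\ref{thm main} can also be assembled from these works, at the cost
of importing one of the two general theorems. Another route, the
weak limit formula of Carmona \cite{Carmona}, requires control of
the asymptotics on whole intervals of $\lambda$.

The simplification offered here is the direct argument of Section
\ref{section Weyl}, which replaces these tools. As in subordinacy
theory \cite{GP,JL}, it compares solutions at $\lambda$ and
$\lambda+i\eps$ by variation of parameters. The ratio of the two
coefficients of the Weyl solution stays in the unit disc and
satisfies a Riccati equation, and this alone forces its initial
value to be small. Only the textbook facts listed in Section
\ref{section preliminaries} are taken without proof.

\section{Preliminaries}\label{section preliminaries}

We recall the basic facts of Floquet theory \cite[Section
12]{Weidmann}. The set $\sigma(\mathcal L_{per})$ is a union of
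closed bands numbered by $n\ge0$. On the $n$-th band the
quasi-momentum $k(\lambda)$ increases strictly from $\pi n$ to
$\pi(n+1)$. Inside a band the Bloch solutions of
$-\psi''+q\psi=\lambda\psi$ satisfy
\begin{equation*}
    \psi_{\pm}(x+a)=e^{\pm ik}\psi_{\pm}(x),\quad
    \psi_-=\overline{\psi_+},\quad
    W(\psi_+,\psi_-)\in i\mathbb R_+.
\end{equation*}
In particular, $\psi_{\pm}$ and $\psi'_{\pm}$ are bounded.
Multiplying $\psi_{\pm}$ by $t>0$ multiplies their Wronskian by
$t^2$ and divides $A_{\alpha}$ by $t$, which does not affect
\eqref{eq main formula}. We therefore normalize
\begin{equation*}
    W(\psi_+,\psi_-)=i.
\end{equation*}
From now on $\frac{a\omega}{\pi}\notin\mathbb Z$. Put
\begin{equation*}
    \Sigma:=\{\lambda\in\sigma(\mathcal L_{per}):\
    k(\lambda),\ k(\lambda)+a\omega,\ k(\lambda)-a\omega\notin\pi\mathbb Z\}.
\end{equation*}
This set omits at most four points of each band: its ends and the
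critical points.

\begin{lem}\label{lem primitives}
For $\lambda\in\Sigma$ the functions
\begin{equation*}
    \psi_+^2,\quad \sin(2\omega x+\delta)\psi_+^2,\quad
    \sin(2\omega x+\delta)|\psi_+|^2
\end{equation*}
have bounded primitives on $\mathbb R_+$.
\end{lem}

\begin{proof}
Each is a linear combination of continuous functions $g$ with
$g(x+a)=\zeta g(x)$, where $\zeta$ is one of the numbers
$e^{2ik}$, $e^{2i(k\pm a\omega)}$, $e^{\pm2ia\omega}$. In all cases
$|\zeta|=1$ and $\zeta\neq1$. Hence $g$ is bounded, and so is
$\int_0^{na}g=\frac{1-\zeta^n}{1-\zeta}\int_0^ag$ as a function of
$n$.
\end{proof}

Next we recall Weyl's theory \cite[Chapters 3 and 9]{Teschl} for
the equation $-y''+Qy=zy$, where $Q$ is real and integrable on
every interval $(0;X)$. Let $\varphi_{\alpha}$ and
$\theta_{\alpha}$ be the solutions with Cauchy data
$(\sin\alpha,\cos\alpha)$ and $(\cos\alpha,-\sin\alpha)$ at zero,
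so that $W(\varphi_{\alpha},\theta_{\alpha})=1$. If for some $z$
there is a solution outside $L_2(\mathbb R_+)$, then the limit
point case holds. In that case for $z\in\mathbb C_+$ there is a
unique number $m_{\alpha}(z)$ such that
$u:=\theta_{\alpha}+m_{\alpha}\varphi_{\alpha}\in L_2(\mathbb R_+)$,
and Green's formula gives
\begin{equation}\label{eq Green}
    \Im\bigl(u'(x)\overline{u(x)}\bigr)=\Im z\int_x^{\infty}|u|^2>0,
    \qquad
    \Im\bigl(u'(0)\overline{u(0)}\bigr)=\Im m_{\alpha}(z).
\end{equation}
Finally, for almost every real $\lambda$,
\begin{equation}\label{eq density}
    \rho'_{\alpha}(\lambda)=\frac1{\pi}\lim_{\eps\to0+}\Im m_{\alpha}(\lambda+i\eps).
\end{equation}

\section{Reduction of the spectral equation to a first order system}

This section contains the variation of parameters formulas. They
will be used twice, first for the perturbation $-i\eps$ and then
for the perturbation $V$.

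\begin{lem}\label{lem variation}
Let $U$ and $h$ be locally integrable on $[0;\infty)$, with $U$
real. Suppose that
\begin{equation*}
    g''=Ug,\quad W(g,\overline g)=i,\quad y''=(U+h)y.
\end{equation*}
Then the functions $A:=iW(y,g)$ and $B:=-iW(y,\overline g)$ satisfy
\begin{gather}
    y=A\overline g+Bg,\qquad y'=A\overline g{}'+Bg',\label{eq decomposition}\\
    A'=ihgy,\qquad B'=-ih\overline gy,\label{eq system}\\
    |B|^2-|A|^2=2\Im(y'\overline y).\label{eq flux}
\end{gather}
If $y$ is real, then $B=\overline A$.
\end{lem}

\begin{proof}
Cramer's rule gives \eqref{eq decomposition}. Next,
$W(y,g)'=y''g-yg''=hgy$, and likewise for $\overline g$, which
gives \eqref{eq system}. Substituting \eqref{eq decomposition} into
$W(y,\overline y)=2i\Im(y'\overline y)$ we get \eqref{eq flux}.
The last assertion is clear from the definitions.
\end{proof}

\section{A Riccati equation and boundary values of the Weyl function}
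\label{section Weyl}

The two statements of this section do not depend on the special
form of the potential. For a continuous function $f$ on
$[0;\infty)$ write
\begin{equation*}
    P(x):=\int_0^x|f|^2,\qquad F(x):=\int_0^xf^2,
\end{equation*}
and consider the condition
\begin{equation}\label{eq condition}
    P(x)\to\infty\quad\text{and}\quad F(x)=o(P(x))\as x\to\infty.
\end{equation}

\begin{lem}\label{lem Riccati}
Let $f$ satisfy \eqref{eq condition}. Suppose that for each
$\eps>0$ a function $r=r_{\eps}$ on $[0;\infty)$ satisfies
\begin{equation}\label{eq Riccati}
    r'=\eps(f+r\overline f)^2,\qquad|r|\le1.
\end{equation}
Then $r_{\eps}(0)\to0$ as $\eps\to0+$.
\end{lem}

\begin{proof}
The integrating factor $w:=e^{-2\eps P}$ decreases from $1$ to $0$
and removes the linear term of the equation:
\begin{equation*}
    (rw)'=\eps\bigl(wF'+r^2w\overline F{}'\bigr).
\end{equation*}
Integrate over $(0;\infty)$ and then by parts. Since $F(0)=0$ and
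$|F|w\le Pw\to0$, the right-hand side has no boundary terms, and
\begin{equation*}
    r(0)=\eps\int_0^{\infty}\bigl(Fw'+\overline F(r^2w)'\bigr)dx.
\end{equation*}
By \eqref{eq Riccati}, $|r'|w\le4\eps|f|^2w=2|w'|$, and so
$|(r^2w)'|\le5|w'|$. Given $\eta>0$, condition
\eqref{eq condition} provides a constant $C_{\eta}$ such that
$|F|\le\eta P+C_{\eta}$ everywhere. With the substitution $p=P(x)$
we obtain
\begin{equation*}
    |r(0)|\le6\eps\int_0^{\infty}|F||w'|dx
    \le6\eps\int_0^{\infty}(\eta p+C_{\eta})\,2\eps e^{-2\eps p}dp
    =3\eta+6\eps C_{\eta}.
\end{equation*}
Let $\eps\to0$ and then $\eta\to0$.
\end{proof}

This yields the part of the Al-Naggar-Pearson theorem that we
need.

\begin{thm}\label{thm boundary value}
Let $Q$ be as in Section \ref{section preliminaries} and
$\lambda\in\mathbb R$. Suppose that a solution $f$ of
$-f''+Qf=\lambda f$ satisfies $W(f,\overline f)=i$ and
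\eqref{eq condition}. Then the limit point case holds, the number
$J:=W(\varphi_{\alpha}(\lambda),f)$ is not zero, and
\begin{equation*}
    \lim_{\eps\to0+}\Im m_{\alpha}(\lambda+i\eps)=\frac1{2|J|^2}.
\end{equation*}
\end{thm}

\begin{proof}
The limit point case holds because $f\notin L_2(\mathbb R_+)$. If
$J$ were zero, $f$ would be a multiple of a real function, contrary
to $W(f,\overline f)=i$.

Let $u=\theta_{\alpha}+m_{\alpha}\varphi_{\alpha}$ be the Weyl
solution at $z=\lambda+i\eps$. Apply Lemma \ref{lem variation} with
$U=Q-\lambda$, $h=-i\eps$, $g=f$ and $y=u$. By \eqref{eq flux} and
\eqref{eq Green} we have $|A|<|B|$ everywhere. Thus $r:=A/B$ is
well defined and $|r|<1$. By \eqref{eq system} and
\eqref{eq decomposition},
\begin{equation*}
    r'=\frac{\eps u(Bf+A\overline f)}{B^2}=\eps(f+r\overline f)^2.
\end{equation*}
Lemma \ref{lem Riccati} shows that $r(0)\to0$ as $\eps\to0+$.

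The Cauchy data of $\varphi_{\alpha}$ are real and do not depend on
$z$. Therefore \eqref{eq decomposition}, \eqref{eq flux} and
\eqref{eq Green} at $x=0$ give
\begin{equation*}
    1=W(\varphi_{\alpha}(z),u)=A(0)\overline J+B(0)J,\qquad
    2\Im m_{\alpha}(z)=|B(0)|^2-|A(0)|^2.
\end{equation*}
Dividing the second equality by the squared modulus of the first,
we find
\begin{equation*}
    2\Im m_{\alpha}(\lambda+i\eps)=\frac{1-|r(0)|^2}{|J+r(0)\overline J|^2}
    \to\frac1{|J|^2}.\qedhere
\end{equation*}
\end{proof}

\section{Asymptotics of real solutions and the formula for the density}

We return to the operator $\mathcal L_{\alpha}$. The point
$\lambda\in\Sigma$ is fixed throughout this section.

\begin{thm}\label{thm asymptotics}
For every real solution $y\not\equiv0$ of \eqref{eq spectral} the
limit $A_y:=\lim_{x\to\infty}iW(y,\psi_+)$ exists and is not zero.
As $x\to\infty$,
\begin{equation}\label{eq asymptotics}
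    y=A_y\psi_-+\overline{A_y}\psi_++o(1),\qquad
    y'=A_y\psi'_-+\overline{A_y}\psi'_++o(1).
\end{equation}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem variation} with $U=q-\lambda$, $h=V$ and
$g=\psi_+$. Here $B=\overline A$, and $A$ has no zeros, because $y$
and $y'$ have no common zero. With $s:=\overline A/A$, formulas
\eqref{eq decomposition} and \eqref{eq system} give
\begin{equation}\label{eq logarithmic derivative}
    \frac{A'}A=iV\bigl(|\psi_+|^2+s\psi_+^2\bigr).
\end{equation}
In particular, $|s|=1$ and $|s'|\le2|A'/A|\le C|V|$, where
$C:=4\sup|\psi_+|^2$.

Let us show that $\int_0^xA'/A$ has a finite limit. The part of
\eqref{eq logarithmic derivative} that contains $q_1$ is summable.
The remaining part is $ic(G_1'v_1+G_2'v_2)$, where
\begin{align*}
    G_1'&=\sin(2\omega x+\delta)|\psi_+|^2,& v_1&=(x+1)^{-\gamma},\\
    G_2'&=\sin(2\omega x+\delta)\psi_+^2,& v_2&=(x+1)^{-\gamma}s.
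\end{align*}
The primitives $G_j$ are bounded by Lemma \ref{lem primitives}.
The functions $v_j$ tend to zero, and
\begin{equation*}
    |v_j'|\le\frac{\gamma}{(x+1)^{\gamma+1}}
    +C\left(\frac{|c|}{(x+1)^{2\gamma}}+|q_1|\right)\in L_1(\mathbb R_+),
\end{equation*}
since $2\gamma>1$. Hence
$\int_0^xG_j'v_j=G_jv_j\big|_0^x-\int_0^xG_jv_j'$ converges as
$x\to\infty$. Consequently $A(x)=A(0)\exp\int_0^xA'/A$ has a
non-zero limit $A_y$. Now \eqref{eq asymptotics} follows from
\eqref{eq decomposition} and the boundedness of $\psi_{\pm}$,
$\psi'_{\pm}$.
\end{proof}

For $y=\varphi_{\alpha}(\cdot,\lambda)$ this is
\eqref{eq main asymptotics}, with
$A_{\alpha}(\lambda):=A_{\varphi_{\alpha}}$. It remains to compute
the density.

\begin{thm}\label{thm formula}
The Weyl function of $\mathcal L_{\alpha}$ satisfies, for every
$\lambda\in\Sigma$,
\begin{equation*}
    \frac1{\pi}\lim_{\eps\to0+}\Im m_{\alpha}(\lambda+i\eps)
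    =\frac1{2\pi|A_{\alpha}(\lambda)|^2}.
\end{equation*}
\end{thm}

\begin{proof}
The map $y\mapsto A_y$ from the two-dimensional space of real
solutions to $\mathbb C$ is real-linear. It is injective by Theorem
\ref{thm asymptotics}, and hence onto. Choose $y_1,y_2$ with
$A_{y_1}=\frac12$, $A_{y_2}=\frac i2$, and put $f:=y_1+iy_2$. By
\eqref{eq asymptotics},
\begin{equation*}
    f=\psi_++o(1),\qquad f'=\psi_+'+o(1)\as x\to\infty.
\end{equation*}
Wronskians of solutions of \eqref{eq spectral} are constant, and
all these solutions are bounded together with their derivatives.
Letting $x\to\infty$ we get
\begin{equation*}
    W(f,\overline f)=i,\qquad W(\varphi_{\alpha},f)=-iA_{\alpha}(\lambda).
\end{equation*}
Moreover, by the periodicity of $|\psi_+|$ and Lemma
\ref{lem primitives},
\begin{equation*}
    P(x)=\frac xa\int_0^a|\psi_+|^2+o(x),\qquad
    F(x)=\int_0^x\psi_+^2+o(x)=o(x).
\end{equation*}
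So \eqref{eq condition} holds, and Theorem \ref{thm boundary value}
applies with $Q=q+V$.
\end{proof}

Since $|W(\psi_+,\psi_-)|=1$ and
$\sigma(\mathcal L_{per})\setminus\Sigma$ is countable, Theorem
\ref{thm formula} and \eqref{eq density} give
\eqref{eq main formula} for almost every
$\lambda\in\sigma(\mathcal L_{per})$. This proves Theorem
\ref{thm main}.

\end{document}
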